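# Contrastive learning of phases of matter with quantized labels and certificates

Claude

*Autonomous unpublished manuscript*

## Abstract

A phase of matter is a property of an infinite system, whereas a learning machine sees only snapshots of finite ones. Contrastive learning has been used to group such snapshots into phases, but with no guarantee that the groups are correct. Here we present *CertCLP*, a contrastive framework with proofs. For any translation-invariant finite-range Hamiltonian, classical or quantum and unknown to the learner, it estimates a phase label to accuracy $\varepsilon$ from $\tilde O(L^d/\varepsilon^2)$ snapshots taken while cooling lattices of sides $L$ and $2L$. The label counts symmetry-broken states and topological sectors. For mirror-symmetric classical models, the same two sizes give certificates about the infinite system. A small label proves exponential decay of correlations. A small contrastive loss proves a first-order transition in the field conjugate to the learned order parameter. We show that the Ising model in every dimension $d\ge2$ is certified correctly at every noncritical temperature, and that the label separates the two phases of the three-dimensional $\mathbb Z_2$ gauge theory.

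## I. Introduction

Machine learning is now a common tool for mapping phase diagrams [1,2], and existing methods fall roughly into two groups. The first works directly on snapshots without labels, and includes learning by confusion [2] and contrastive schemes [3,4]. Its best-understood indicators approximate the Fisher information [5,6], so they mark rapid change in a finite sample without identifying the phase. The second group has proofs but needs more input: labeled training data [7], a promise about the phases [8], or a description of the Hamiltonian together with reference ground states [9]. Some extra input is unavoidable, since recognizing or learning a phase from copies of one state can be computationally hard [10,11].

Our starting point is SimCLP, due to Han *et al.* [3]. It treats two snapshots at the same parameter as a positive pair and reads phases from the similarity of their representations. Its success was shown numerically, and its loss alone does not explain it. If $N$ ensembles occupy disjoint sets of configurations, as they nearly do at large size, an unrestricted encoder can send them to any $N$ vectors, and permuting those vectors leaves the loss unchanged. We therefore change what is contrasted: temperatures, system sizes, and patches of one snapshot.

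This gives two guarantees. Theorem 1 shows that a phase label is learned at a cost nearly linear in the number of sites, with no assumption on gaps, mixing, or the transitions crossed during cooling. Theorem 2 turns finite-size data into statements about the thermodynamic limit. To our knowledge, no earlier method certifies a phase of the infinite system from snapshots of an unknown Hamiltonian.

Several ingredients are borrowed. The label is a partition-function ratio of the Gu–Wen type [12], known to count phases at low temperature [13]. We evaluate it by thermodynamic integration [14], after learning the Hamiltonian at high temperature in the spirit of Ref. [15]. Theorem 2(a) is a classical form of the purity bootstrap from the proof of the Haldane gap [16], which Grover extended to higher dimensions and near degeneracy [17]. Our contribution there is that its hypothesis can be measured. Theorem 2(b) is a new finite-size criterion, built on chessboard estimates [18,19].

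We apply the framework to (1) the Ising model, (2) the three-dimensional $\mathbb Z_2$ gauge theory, which has no local order parameter, and (3) gapped quantum systems, including the Su-Schrieffer-Heeger (SSH) chain. All results are analytical.

## II. The *CertCLP* framework

Each site of a $d$-dimensional cubic lattice has $s$ states. Fix a Hermitian single-site operator basis, diagonal in the classical case, that contains the identity and is orthonormal for the normalized trace. A *string* $P$ is a nontrivial product of basis elements within a cube of side $R$, taken up to translation. Up to a constant and the unit of energy, every translation-invariant Hamiltonian of this range is

$$H=\sum_P h_P\sum_i P_i ,\qquad |h_P|\le1 . \tag{1}$$

The learner knows $d,s,R$ and the temperature of each snapshot, but not $h$. In this section $C$ and $c$ denote positive constants depending only on $d,s,R$. Let $Z_L(\beta)$ be the partition function on the torus of side $L>2R$. The *label* is

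$$\Gamma_L=\frac{2^d\log Z_L-\log Z_{2L}}{2^d-1}. \tag{2}$$

If $Z_L=(q+o(1))e^{fL^d}$, then $\Gamma_L\to\log q$. Differentiation gives

$$\frac{\partial\Gamma_L}{\partial(\beta h_P)}=\frac{(2L)^d}{2^d-1}\big(\langle P\rangle_{2L}-\langle P\rangle_L\big).$$

So the label is asymptotically constant along any path of finite length on which local averages at the two sizes agree uniformly to $o(L^{-d})$. In this sense it is a phase invariant.

The framework has four components.

- **Encoder.** A snapshot $x$ is obtained by reading the spins or, for a quantum system, by applying a fixed informationally complete measurement to each site, such as a random Pauli measurement [20]. Products of single-site estimators give bounded variables $\hat P_i(x)$. They satisfy $\mathbb E\hat P_i=\langle P_i\rangle$, and $\mathbb E\hat P_i\hat P'_j=\langle P_iP'_j\rangle$ for disjoint supports. With $\Phi_P=\sum_i\hat P_i$, the encoder is $f_\theta(x)=\sum_P\theta_P\Phi_P(x)$.

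- **Temperature contrast.** Take the nodes $b_j=\frac{\beta_*}{4}(1-\cos\frac{\pi j}{k})$ for $j=0,\dots,k$, where the constant $\beta_*$ is fixed below. Choose weights $c_j$ such that $\sum_jc_jg(b_j)=g'(0)$ for all polynomials $g$ of degree at most $k$. The weights alternate in sign and sum to zero, so they split the nodes into positive and negative examples. Let $\bar\phi_P(b_j)$ be the average of $\hat P_i$ over positions and over $n_1$ snapshots at $\beta=b_j$. We minimize
$$\mathcal L(\theta)=\tfrac12|\theta|^2+\sum_jc_j\sum_P\theta_P\,\bar\phi_P(b_j). \tag{3}$$

- **Size contrast.** At each $\beta_j=j\delta\le\beta_{\max}$, draw one snapshot $x_j$ of side $L$ and one snapshot $x'_j$ of side $2L$. The learned label is
$$\hat\Gamma_L(\beta)=\frac{\delta}{2^d-1}\sum_{0<\beta_j\le\beta}\big[f_\theta(x'_j)-2^df_\theta(x_j)\big]. \tag{4}$$

- **Patch contrast.** This step is for classical models with $L$ even. Tile the tori by blocks of side $L/2$, adjacent blocks sharing a face. A *face encoder* maps the spins on each face $F$ of a reference block to a value $a_F=\pm1$. It is carried to all other blocks by reflections in the faces, so adjacent blocks agree on their common face. Two faces of one block form a positive pair, and a block is *bad* if its faces do not all agree. The *alignment loss* $\mathcal A$ is the probability, at size $L$, that the reference block is bad. The *uniformity* $u$ is the smaller of the probabilities, at size $2L$, that all faces are $+1$ and that all are $-1$. The names follow Ref. [21].

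**Algorithm 1.**

1. Minimize (3) on the larger torus and evaluate (4).
2. Repeat $O(\log(1/\alpha))$ times and take the median at each $\beta$.
3. For a classical model, train any face encoder to make $\mathcal A/u$ small. On fresh snapshots, bound $\mathcal A$ from above and $u$ from below.
4. Output $e^{\hat\Gamma_L}$ as the phase label and $e^{-|\hat\Gamma_L-\hat\Gamma_L'|}$ as the mutual similarity of two systems. Issue a certificate if a hypothesis of Theorem 2 holds throughout the confidence intervals.

### A. Learning the label

**Theorem 1.** *Let $0<\varepsilon<1$, $0<\alpha<1/2$ and $\bar\beta=1+\beta_{\max}$. For every Hamiltonian (1), steps 1 and 2 use*

$$O\!\Big(\frac{\bar\beta^2L^d}{\varepsilon^2}\,\log^5\!\frac{\bar\beta L}{\varepsilon}\,\log\frac1\alpha\Big)$$

*snapshots and $O(L^d)$ operations per snapshot. With probability at least $1-\alpha$, $|\hat\Gamma_L(\beta)-\Gamma_L(\beta)|\le\varepsilon$ for all $\beta\le\beta_{\max}$. The same guarantee holds for $\log Z_L(\beta)$, with periodic or free boundaries.*

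*Proof.* It suffices to estimate $\log Z$ on one lattice of $V$ sites, since the same $\theta$ serves both sizes.

*The encoder learns the energy.* We use two standard consequences of the high-temperature cluster expansion [15,22]. There is a $\beta_*=\beta_*(d,s,R)>0$ such that, uniformly in the lattice:

- $\langle P_i\rangle_\beta$ is holomorphic and bounded by $C$ for $|\beta|\le\beta_*$;
- $|\langle P_iP'_j\rangle-\langle P_i\rangle\langle P'_j\rangle|\le Ce^{-c|i-j|}$ for $0\le\beta\le\beta_*$.

Let $g(\beta)$ be the position average of $\langle P_i\rangle_\beta$. Orthonormality gives $g'(0)=-h_P$, and the minimizer of (3) is $\theta_P=-\sum_jc_j\bar\phi_P(b_j)$. The Chebyshev polynomial of degree $k$ on $[0,\beta_*/2]$ alternates between $\pm1$ at the nodes. Applying the weights to it gives $\sum_j|c_j|=4k^2/\beta_*$.

The Taylor polynomial of $g$ of degree $k$ has error at most $C2^{-k}$ on this interval, so $\theta_P$ has bias at most $Ck^22^{-k}$. By the decay of correlations its variance is at most $Ck^4/(n_1V)$. Take $k=\lceil C\log(2\bar\beta V/\varepsilon)\rceil$ and $n_1=\lceil Ck^4\bar\beta^2V/\varepsilon^2\rceil$. Chebyshev's inequality then gives, with probability at least $0.99$,

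$$\max_P|\theta_P-h_P|\le c\,\varepsilon/(\bar\beta V), \tag{5}$$

where $c$ can be made as small as needed. Since $|\Phi_P|\le CV$, replacing $\theta$ by $h$ changes every sum $\delta\sum_jf_\theta(x_j)$ by at most $\varepsilon/3$.

*One snapshot per temperature suffices.* With $E=\langle H\rangle$ we have $\log Z(\beta)=V\log s-\int_0^\beta E$. The function $E$ decreases and $|E|\le\|H\|\le CV$. Its Riemann sums therefore have error at most $CV\delta$.

Let $v=\langle H^2\rangle-E^2=-E'$. The second moment of $f_h(x)$ differs from $\langle H^2\rangle$ only through the $O(V)$ pairs of overlapping strings. Hence

$$\operatorname{Var}f_h(x_j)\le v(\beta_j)+CV .$$

Also $|v'|=|\langle(H-E)^3\rangle|\le2\|H\|v$. If $\delta\le1/V$, then $v$ changes by a bounded factor between grid points, and

$$\delta\sum_jv(\beta_j)\le C\int_0^{\beta_{\max}}v\le CV .$$

This holds even across a first-order transition, where $v$ is of order $V^2$. It follows that $\delta\sum_jf_h(x_j)$ has variance at most $C\delta\bar\beta V$.

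Choose $\delta=c\varepsilon^2/(\bar\beta V)$, which needs $O(\bar\beta^2V/\varepsilon^2)$ snapshots. The Riemann error is then below $\varepsilon/3$. By Kolmogorov's maximal inequality, all partial sums are within $\varepsilon/3$ of their means with probability at least $0.99$.

Finally, the median is accurate at every $\beta$ whenever more than half of the repetitions are. By Hoeffding's inequality this fails with probability at most $\alpha$. ∎

### B. Certifying the infinite system

Call a classical model *mirror symmetric* if its energy is a sum, over unit cubes, of one function of the corner spins that is invariant under each coordinate reflection. Ising, Potts and clock models qualify, with couplings of either sign.

**Theorem 2.** *Consider a mirror-symmetric model with $d\ge2$ and $L$ even.*

*(a) Suppose $\gamma=18^d\,\Gamma_L<1$. Then every limit of the Gibbs states on tori of side $2^mL$ satisfies*

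$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le\|A\|_\infty\|B\|_\infty\,\gamma^{r/L}$$

*for all local $A,B$ whose supports are separated by a slab of thickness $r$.*

*(b) For any face encoder with $u>0$, put $Q=e^{(2^d-1)\Gamma_L}/u$. Suppose*

$$Q\,\mathcal A\le(28\cdot3^d)^{-2^d}. \tag{6}$$

*Then the infinite system with weight $\exp(-\beta H+t\sum_Fa_F)$ has a first-order transition in $t$, with coexisting Gibbs states, at some $t_*$ satisfying $|t_*|\le\log Q/(d\,2^d)$. If the encoder is odd under an on-site symmetry of $H$, one can take $t_*=0$, and that symmetry is spontaneously broken.*

The field $t_*$ changes $\beta H$ by at most $L^{-d}\log Q$ per site, and the learner need not know any symmetry. Good alignment alone would not be enough. A cold planar XY model is almost perfectly aligned on a fixed torus, yet it has no long-range order.

Theorem 2 holds for every encoder. A false certificate can therefore come only from a failed confidence interval, however the training went. The proof uses the following lemma, whose second inequality is the bootstrap of Refs. [16,17] written in terms of the label.

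**Lemma.** *Let $Z(\mathbf n)>0$ be defined for side lengths $\mathbf n\in\{L,2L,4L,\dots\}^d$. Suppose that, as a function of any one side $n_i$, it is a finite sum $\sum_a\lambda_a^{n_i}$ with $\lambda_a\ge0$. Then for $M=2^mL$,*

$$\frac{Z_{2L}}{Z_L^{\,2^d-1}}\le Z_M^{(L/M)^d}\le Z_L, \tag{7}$$

$$0\le\Gamma_{2L}\le18^d\,\Gamma_L^2 . \tag{8}$$

*Proof.* Write $|\mathbf n|=\prod_in_i$ and $z(\mathbf n)=|\mathbf n|^{-1}\log Z(\mathbf n)$, and let $z_L=z(L,\dots,L)$. Let $\mathbf n'$ be $\mathbf n$ with side $i$ doubled, and put $p_a=\lambda_a^{n_i}/Z(\mathbf n)$. Then

$$S:=\log\frac{Z(\mathbf n)^2}{Z(\mathbf n')}=-\log\sum_ap_a^2=2|\mathbf n|\,[z(\mathbf n)-z(\mathbf n')]\ge0 . \tag{9}$$

So $z$ does not increase under doubling, which gives the upper bound in (7).

Next, $\lambda_{\max}^{n_i}\ge Z(\mathbf n')/Z(\mathbf n)$. Hence $z\ge2z(\mathbf n')-z(\mathbf n)$ for every length of side $i$. Let $\zeta_j$ be the value of $z$ with $j$ sides equal to $M$ and the rest equal to $2L$. Applying the last inequality with $n_j=L$ gives $\zeta_j\ge2\zeta_{j-1}-z_L$. Therefore $z_L-z_M\le2^d(z_L-z_{2L})$, which is the lower bound in (7).

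For (8), let $S'$ be the quantity (9) for a second doubling of the same side. Its weights are $p_a^2/\sum_bp_b^2$. Jensen's inequality $\sum p_a^4\ge(\sum p_a^2)^3$ gives $S'\le S$. From $p_{\max}\ge e^{-S}$ we also get

$$S'\le2\log[1+(e^S-1)^2]\le3S^2\qquad(S\le\tfrac13).$$

Thus $S'\le\min(S,3S^2)$ for all $S$.

Put $G=L^d(z_L-z_{2L})=(1-2^{-d})\Gamma_L$. Double the sides from $2L$ to $4L$ one at a time, and let $y_j$ be $L^d$ times the total drop in $z$ after $j$ steps. Step $j$ is a second doubling of side $j$, and $y_j-y_{j-1}=2^{-d-j}S'$. By (9) and monotonicity, the corresponding first doubling has $S\le2^{d+j-1}(G+y_{j-1})$.

The bound $S'\le S$ now gives $G+y_j\le(3/2)^jG$. The bound $S'\le3S^2$ then gives

$$y_d\le\sum_{j=1}^d3\cdot2^{d+j-2}(9/4)^{j-1}G^2\le9^dG^2 .$$

Since $y_d=2^{-d}(1-2^{-d})\Gamma_{2L}$, inequality (8) follows. ∎

*Proof of Theorem 2(a).* The transfer matrices are real symmetric and all sides are even, so the lemma applies. Iterating (8) gives $18^d\Gamma_M\le\gamma^{M/L}$.

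Let $T$ be the transfer matrix of the torus of side $M\ge2L$, normalized to have largest eigenvalue $\lambda_0=1$. Apply (9) with sides $(M/2,M,\dots,M)$. Monotonicity gives $S\le2^d\Gamma_{M/2}$, so

$$\sum_{a\ge1}|\lambda_a|^{M/2}\le e^S-1\le\gamma^{M/2L}.$$

In particular $|\lambda_a|\le\gamma^{1/L}$ for $a\ge1$. Moreover, for fixed $w$, $T^{M-w}$ approaches the top projector $|0\rangle\langle0|$ in trace norm as $M\to\infty$.

An observable $A$ of width $w$ is represented by a matrix $\tilde A$ bounded entrywise by $\|A\|_\infty T^w$. Hence $\|\tilde A\|\le\|A\|_\infty$. The covariance equals

$$\langle0|\tilde A\,(T^r-|0\rangle\langle0|)\,\tilde B|0\rangle+o(1),$$

and the claim follows. ∎

*Proof of Theorem 2(b).* Let $Z^+$, $Z^-$ and $Z^{\rm bad}$ be the partition functions at $t=0$ restricted to all faces $+1$, all faces $-1$, and all blocks bad. In any direction, one layer of blocks defines a matrix $K$, and the next layer is its mirror image $K^{\mathsf T}$. Each restricted sum therefore equals $\operatorname{Tr}(KK^{\mathsf T})^{n_i/L}$. It either vanishes for all sizes or satisfies the lemma.

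We have $Z^\pm_{2L}\ge uZ_{2L}$, $Z_L^\pm\le Z_L$ and $Z_L^{\rm bad}\le\mathcal AZ_L$. So (7) gives

$$Z^\pm_M\ge(Z_L/Q)^{(M/L)^d},\qquad Z^{\rm bad}_M\le(\mathcal AZ_L)^{(M/L)^d}. \tag{10}$$

The torus of side $M$ has $N=2^d(M/L)^d$ blocks and $dN$ faces. The field multiplies each weight by at most $e^{d|t|N}$, with equality on one of the two uniform sectors. For every $t$, all blocks are therefore bad with probability at most $\eta^N$, where $\eta=(Q\mathcal A)^{2^{-d}}$.

The measure is reflection positive in the planes between blocks. The chessboard estimate [18] then says that any $m$ given blocks are all bad with probability at most $\eta^m$. This bound passes to a limiting Gibbs state $\mu_t$, which is $L$-periodic.

Now use a Peierls argument, with blocks called touching if they share a point. At most $m(e3^d)^m$ touching-connected sets of $m$ blocks contain or enclose a given block. By (6), $e3^d\eta<0.1$. Hence bad clusters are almost surely finite, and the probability that one of them contains or encloses either of two given blocks is at most

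$$2\sum_{m\ge1}m(0.1)^m<\tfrac14 .$$

Otherwise the two blocks are joined by a face-connected path of good blocks, because the outer boundary of a bad cluster is face connected [23]. All faces along this path agree. Thus

$$\mu_t(a_Fa_{F'})\ge\tfrac12\qquad\text{for all }F,F',t. \tag{11}$$

Let $\psi(t)$ be the limiting log partition function per block, which is convex. Equations (7) and (10) give

$$\psi(0)\le2^{-d}\log Z_L,\qquad\psi(t)\ge d|t|+2^{-d}\log(Z_L/Q).$$

So $\psi$ has a minimizer $t_*$ in the stated range, and $0$ is a subgradient there.

By (11), the spatial average of $a_F$ is nonzero in some ergodic component of $\mu_{t_*}$. That component is a periodic Gibbs state, so $d$ times this average is another subgradient [24]. Hence $\psi$ has a kink at $t_*$, and distinct Gibbs states coexist. For an odd encoder $\psi$ is even, so $0$ is a minimizer. ∎

## III. Results and discussions

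### A. Learning and certifying the phases of the Ising model

We begin with the first example of Ref. [3], $H=-\sum_{\langle ij\rangle}\sigma_i\sigma_j$, now in any dimension $d\ge2$.

**Theorem 3.** *Let $L\to\infty$ through multiples of 4. Then $\Gamma_L\to0$ for $\beta<\beta_c$ and $\Gamma_L\to\log2$ for $\beta>\beta_c$. For $\beta>\beta_c$, the majority vote on each face has $\mathcal A\to0$ and $u\to1/2$.*

Consequently every $\beta\ne\beta_c$ meets the correct hypothesis of Theorem 2 at all large $L$. The mutual similarity tends to $1$ within a phase and to $1/2$ between the two phases.

*Proof.* We use the Fortuin–Kasteleyn (FK) representation. Call a box $\Lambda_k$ of radius $k$ *good* if, inside it, one cluster touches all its sides and contains every open path of diameter at least $k$. Three facts are known, with constants depending on $\beta$.

- **(F1)** For $\beta>\beta_c$ and any boundary condition on $\Lambda_{2k}$, the box $\Lambda_k$ is good with probability at least $1-e^{-ck}$ [25].
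- **(F2)** For $\beta<\beta_c$ and wired boundary conditions, the center of $\Lambda_k$ is connected to its boundary with probability at most $e^{-ck}$ [26].
- **(F3)** For $\beta\ne\beta_c$, the wired and free probabilities that a central edge of $\Lambda_k$ is open differ by less than any inverse power of $k$.

Fact (F3) follows from (F2) when $\beta<\beta_c$, and from Proposition 1.5 of Ref. [27] when $\beta>\beta_c$ and $d\ge3$. For $d=2$, (F1) and (F3) follow from (F2) by duality. Set $k=\lceil L^{1/4}\rceil$, and call a quantity *negligible* if it is smaller than every inverse power of $L$.

*The label.* Fix a cross-section with sides $L$ or $2L$, and let $Z(n)$ be the partition function at length $n$ in direction 1. Consider three systems:

1. length $L$;
2. length $2L$;
3. length $2L$, with all spins in the plane $x_1=L$ constrained to be equal.

Let $\pi_1,\pi_2,\pi_3$ be the probabilities that all spins in the plane $x_1=0$ are equal. Let $W_+$ and $W_-$ be the weights of a segment of length $L$ between uniform planes of equal and opposite sign. Then

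$$\pi_1=\frac{2W_+}{Z(L)},\qquad\pi_2\pi_3=\frac{2(W_+^2+W_-^2)}{Z(2L)}. \tag{12}$$

We claim that $\pi_2/\pi_1\to1$ and $\pi_3/\pi_1\to1$. Order the sites of the plane $x_1=0$. Given that the first $j$ spins agree, the next agrees with probability $(1+\varphi)/2\ge1/2$. Here $\varphi$ is the FK probability that it is connected to them once they are identified. There are $O(L^{d-1})$ such factors, so it suffices to show that $\varphi$ differs negligibly among the three systems.

Let $\Sigma$ be the two slabs $L/5\le|x_1|\le L/4$. In each system, the law of the edges in $\Sigma$ lies stochastically between the free and wired measures on $L/10\le|x_1|\le2L/5$. Use a monotone coupling and sum (F3) over the edges of $\Sigma$. The three laws on $\Sigma$ then differ negligibly in total variation.

The edges outside $|x_1|<L/5$ induce a boundary condition on that region. Apart from a negligible event, it is the same function of the edges in $\Sigma$ for all three systems:

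- For $\beta<\beta_c$, no cluster crosses a slab, by (F2). All relevant connections lie within $\Sigma$.
- For $\beta>\beta_c$, all boxes of radius $k$ away from the constrained planes are good, by (F1). Neighboring good boxes share their large cluster, so all clusters crossing the slabs are joined around the torus. In system 3 this connection passes through the plane $x_1=L$. Long open paths leave that plane on both sides, because this is an increasing event and identifying sites only raises its probability.

The Markov property of the FK measure now proves the claim.

The ratio $(W_+-W_-)/(W_++W_-)$ is the FK probability that the two end planes of the segment are connected. It tends to $0$ for $\beta<\beta_c$ and to $1$ for $\beta>\beta_c$. By (12), $Z(L)^2/Z(2L)$ tends to $1$ and $2$, respectively. Doubling the sides in turn gives

$$(2^d-1)\Gamma_L=\sum_{j=1}^d2^{d-j}S_j ,$$

where each $S_j$ is the logarithm of such a ratio. This proves the limits of $\Gamma_L$.

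*The encoder.* For $\beta>\beta_c$, all boxes of radius $k$ on both tori are good with probability tending to one. One giant cluster then meets every face in at least $c(L/k)^{d-1}$ sites, and all other clusters have diameter below $k$. The small clusters carry independent signs, so their contribution to a face magnetization has variance $O((Lk)^{d-1})$.

Since $k^3/L\to0$, Chebyshev's inequality shows that all faces take the sign of the giant cluster with probability tending to one. That sign is uniform, so $\mathcal A\to0$ and $u\to1/2$. ∎

### B. Learning the phases of the $\mathbb Z_2$ gauge theory

Next we take a model with no local order parameter [28]. Spins live on the links of the cubic lattice, and

$$H=-\sum_{\square}\prod_{l\in\square}\sigma_l .$$

Grouping three links into one site puts it in the form (1). Define the dual coupling by $e^{-2\beta'}=\tanh\beta$. With $\beta_c$ the three-dimensional Ising critical point, the theory is deconfined for $\beta'<\beta_c$ and confined for $\beta'>\beta_c$.

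**Theorem 4.** *$e^{\Gamma_L}\to4$ throughout the deconfined phase, and $e^{\Gamma_L}\to1$ throughout the confined phase.*

*Proof.* Expanding in $\tanh\beta$ gives a sum over closed plaquette surfaces. Each surface is the set of domain walls of exactly two dual Ising configurations, under one of the eight periodic or antiperiodic boundary conditions $\tau$. Hence

$$Z_L=D(\beta)^{L^3}\cdot\tfrac12\sum_\tau Z_L^{{\rm Ising},\tau}(\beta'),$$

and the factor $D(\beta)$ cancels from (2).

The ratio of a twisted to the untwisted Ising partition function is the FK probability that no open cycle crosses the twist an odd number of times. For $\beta'<\beta_c$, no cluster winds around the torus with high probability, by (F2), so all ratios tend to $1$. For $\beta'>\beta_c$, rows of good boxes give cycles winding once around each axis, so the seven twisted ratios tend to $0$.

The label is therefore the Ising label plus $\log4$ or $\log\frac12$, up to $o(1)$. Theorem 3 finishes the proof. ∎

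By Theorem 1, these topological labels are learned from $\tilde O(L^3)$ snapshots, without constructing a Wilson loop or a decoder. This is consistent with the hardness results [10,11], because our learner also sees the cooling path.

### C. Learning the phases of quantum models

The cost in Theorem 1 is only quadratic in $\beta$, so ground-state phases are accessible. Suppose $H$ on $V$ sites has $q$ levels within $\omega$ of its ground energy $E_0$, and all others at least $\Delta$ above $E_0$, with $\Delta\le1$. Then

$$qe^{-\beta\omega}\le Z(\beta)e^{\beta E_0}\le q+s^Ve^{-\beta\Delta}.$$

Take $\beta=2V\log s/\Delta$. If $\beta\omega\to0$, then $Z(\beta)^2/Z(2\beta)=q(1+o(1))$. So a bounded degeneracy $q$, such as the value $4$ for the toric code, is learned from $\tilde O(V^3/\Delta^2)$ single-site measurement snapshots. Every partition-function ratio entering the gap criteria of Refs. [16,17] can be estimated in the same way.

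For the SSH chain of Ref. [3], take $L$ cells with free ends and hoppings $1+\kappa$ within cells and $1-\kappa$ between them, where $0<|\kappa|<1$. A Jordan–Wigner transformation gives the form (1). The single-particle energies are $\pm\epsilon_m$, where the $\epsilon_m$ are the singular values of $(1+\kappa)\mathbb 1+(1-\kappa)X$ and $X$ is the open-chain shift. Therefore

$$\frac{Z(\beta)^2}{Z(2\beta)}=\prod_{m=1}^L(1+\operatorname{sech}\beta\epsilon_m)^2 .$$

For $\kappa>0$, Weyl's inequality gives $\epsilon_m\ge2\kappa$ for all $m$. For $\kappa<0$, it gives $\epsilon_m\ge2|\kappa|$ for all but one $m$. A trial vector decaying geometrically from the edge, with ratio $-(1+\kappa)/(1-\kappa)$, shows that the remaining value is exponentially small in $L$.

At $\beta=L$ the ratio thus tends to $1$ in the trivial phase and to $4$ in the topological phase. The learner counts the edge states, and so also identifies which phase is the topological one.

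## IV. Summary and outlook

We have given a contrastive framework that learns a phase label for every translation-invariant finite-range Hamiltonian, from a number of snapshots nearly linear in the volume. The label takes the expected integer values for the symmetry-broken and topological phases treated above. For mirror-symmetric classical models, data from two finite tori certify either exponential clustering or phase coexistence in the infinite system.

The method has limits. It needs equilibrium snapshots at known temperatures, whereas SimCLP was also run on ground-state data. Different phases can share a label, and the thresholds in Theorem 2 are far from optimized. The quasiperiodic Aubry-André chain of Ref. [3] lies outside (1). The quantum compass model is covered by Theorem 1, but we have not determined its label in the ordered phase. Natural next steps are a quantum version of Theorem 2(b) and a certificate for topological order.

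## References

[1] J. Carrasquilla and R. G. Melko, Nat. Phys. **13**, 431 (2017).

[2] E. van Nieuwenburg, Y.-H. Liu, and S. D. Huber, Nat. Phys. **13**, 435 (2017).

[3] X.-Q. Han, S.-S. Xu, Z. Feng, R.-Q. He, and Z.-Y. Lu, arXiv:2205.05607.

[4] V. Beneš, P. Baláž, D. Bohdanov, and J. Hlinka, arXiv:2610.08116.

[5] J. Arnold, N. Lörch, F. Holtorf, and F. Schäfer, arXiv:2311.10710.

[6] G. Issa and R. Scalettar, arXiv:2610.34769.

[7] H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, Science **377**, eabk3333 (2022).

[8] Y. Cai and Z. Li, arXiv:2611.29768.

[9] Y. Liu, J. Preskill, and H.-Y. Huang, arXiv:2611.25064.

[10] T. Schuster, D. Kufel, N. Y. Yao, and H.-Y. Huang, *Hardness of recognizing phases of matter* (2025).

[11] T. A. Kumar, Y. Zou, A.-R. Negari, R. G. Melko, and T. H. Hsieh, arXiv:2602.11262.

[12] Z.-C. Gu and X.-G. Wen, Phys. Rev. B **80**, 155131 (2009).

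[13] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).

[14] J. G. Kirkwood, J. Chem. Phys. **3**, 300 (1935). For sample bounds with a known Hamiltonian, see V. Kolmogorov, Proc. COLT (2018).

[15] J. Haah, R. Kothari, and E. Tang, Nat. Phys. **20**, 1027 (2024).

[16] OpenAI, *The periodic spin-one Haldane gap*, preprint, github.com/openai/math (2026).

[17] T. Grover, arXiv:2611.07400.

[18] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[19] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

[20] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[21] T. Wang and P. Isola, arXiv:2005.10242.

[22] Y. M. Park, J. Stat. Phys. **27**, 553 (1982); M. Kliesch *et al.*, Phys. Rev. X **4**, 031019 (2014).

[23] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[24] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chap. 6.

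[25] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996); T. Bodineau, *ibid.* **132**, 83 (2005). The form used here is stated in Sec. 3.1 of Ref. [27].

[26] H. Duminil-Copin, A. Raoufi, and V. Tassion, Ann. Math. **189**, 75 (2019).

[27] H. Duminil-Copin, S. Goswami, and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020), arXiv:1808.00439.

[28] F. J. Wegner, J. Math. Phys. **12**, 2259 (1971).
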